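# Exact asymptotics for the covering numbers of the popcorn graph

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $d\ge2$, $n=d-1$ and $0<t<d/n$. Put $\Phi(p,q)=(p/q,q^{-t})$ for $p\in\mathbb R^n$ and $q>0$, and let
$$F_{t,d}=\{\Phi(p,q): q\in\mathbb N,\ p\in\{1,\dots,q-1\}^n\}\cup([0,1]^n\times\{0\}).$$
Define $G_{t,d}$ in the same way, with the extra condition that $\gcd(p_i,q)=1$ for all $i$. Then $F_{1,2}$ is the full popcorn set and $G_{1,2}$ is the closure of the popcorn graph. Taking the closure changes none of the quantities below.

Cubes are axis-parallel, $N_\delta(X)$ is the least number of closed cubes of side $\delta$ covering $X$, and $|X|$ is Lebesgue measure. Set $s=d^2/(d+t)$.

### Previous results

Chen, Fraser and Yu [3] proved that $G_{1,2}$ and $F_{1,2}$ have box dimension $4/3$, by showing that
$$\delta^{-4/3+\varepsilon}\ll N_\delta\ll\delta^{-4/3}.$$
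Their loss comes from the bound $\varphi(q)\gg q/\log\log q$. They also found the Assouad spectrum. Chen [2] extended these results to all $t$ when $d=2$.

Banaji and Chen [1] proved that $\dim_BG_{t,d}=\dim_BF_{t,d}=s$ and found the Assouad and intermediate dimensions. They asked for the Assouad spectrum for general $d$.

These results determine exponents. I know of no earlier asymptotic formula for the covering numbers or neighbourhood volumes of these sets.

### New results

Let $K$ be the closed unit ball of any norm on $\mathbb R^d$.

**Theorem 1.** For $X=G_{t,d}$ and $X=F_{t,d}$, the limits
$$\lim_{\delta\to0}\delta^sN_\delta(X)\qquad\text{and}\qquad\lim_{\delta\to0}\delta^{s-d}|X+\delta K|$$
exist and are positive and finite. Each is strictly smaller for $G_{t,d}$ than for $F_{t,d}$. In particular, the popcorn graph satisfies $N_\delta\sim c\,\delta^{-4/3}$ and is Minkowski measurable.

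The limits are expressed through integrals over spaces of lattices in (9) and (10). The next theorem answers the question of Banaji and Chen.

**Theorem 2.** For the same sets, uniformly in $0<r\le R\le1$,
$$\sup_CN_r(X\cap C)\asymp\Big(\frac Rr\Big)^{d-1}\frac{\min\{R,r^{dt/(d+t)}\}}r,$$
where $C$ ranges over cubes of side $R$. Consequently
$$\dim_A^\theta X=\min\Big\{d,\ \frac{s-(d-1)\theta}{1-\theta}\Big\}\qquad(0<\theta<1).$$

For the two classical sets we also obtain error terms.

**Theorem 3.** There is $c_K>0$ such that $|G_{1,2}+\delta K|=c_K\delta^{2/3}\big(1+O(\delta^{1/5000})\big)$.

The exponent is not optimised. For planar $X$, put
$$\overline N_\delta(X)=\delta^{-2}\,|X+[-\delta/2,\delta/2]^2|.$$
This is the number of squares of a $\delta$-mesh meeting $X$, averaged over all translates of the mesh.

**Theorem 4.** We have
$$\overline N_\delta(F_{1,2})=C_0\,\delta^{-4/3}+\tfrac12\,\delta^{-1}+E(\delta),$$
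where
$$C_0=\frac{243}{5\pi^2}\int_0^1\frac{\big(2-(1+u)^{2/3}-(1-u)^{2/3}\big)\big(u^{-5/3}-1\big)}{1-u}\,du\approx1.376$$
and $E(\delta)\ll\delta^{-1}\exp(-c\sqrt{\log(1/\delta)})$ for some $c>0$. If $\Theta$ is the supremum of the real parts of the zeros of $\zeta$, then also
$$E(\delta)\ll_\varepsilon\delta^{-(2+\Theta)/3-\varepsilon}.$$

Thus the Riemann hypothesis gives $E(\delta)\ll\delta^{-5/6-\varepsilon}$. The bound $\Theta\le7/8$ announced in [7] gives $E(\delta)\ll\delta^{-23/24-\varepsilon}$. None of our proofs uses [7].

### Quoted results

Let $a_T=\operatorname{diag}(TI_n,T^{-n})$ and $u_x=\begin{pmatrix}I_n&-x\\0&1\end{pmatrix}$. Write $dg$ for Haar probability measure. Besides standard estimates for $\zeta$ from [9], we use three results.

**(A)** [5, Theorem 1]. Let $\Gamma$ have finite index in $SL_d(\mathbb Z)$, and let $x$ be uniformly distributed in $[0,1]^n$. As $T\to\infty$, the law of $a_Tu_x\Gamma$ converges weakly to $dg$ on $SL_d(\mathbb R)/\Gamma$.

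**(B)** [8, Theorem 1.2, with $\xi=(\sqrt2,0)$ and functions constant on the torus fibres]. For $f$ on $SL_2(\mathbb R)/SL_2(\mathbb Z)$ with bounded Lie derivatives up to order $8$,
$$\int_0^1f(a_Tu_x)\,dx=\int f\,dg+O(\|f\|_{C^8}T^{-1/3}).$$
Suppose instead that $|f|\le1$ and $|f(ug)-f(g)|\le\Lambda\|u-I\|$, with $\Lambda\ge1$. Mollifying at scale $T^{-1/27}$ then gives the error $O(\Lambda T^{-1/27})$.

**(C)** [4]. One residue class modulo each of $r\ge2$ primes covers at most $O(r^2\log^2r)$ consecutive integers.

The use of (A) for local statistics of fractions follows Marklof [5]. Implied constants may depend on $d,t,K$.

## 2. Proof of Theorem 1

Write $F=F_{t,d}$ and $G=G_{t,d}$. Let $\mathcal N_\lambda(Y)$ denote either the least number of translates of $\lambda K$ covering $Y$, or $\lambda^{-d}|Y+\lambda K|$. We treat both at once. The first is $N_\lambda$ when $K=[-\frac12,\frac12]^d$.

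### 2.1 Properties of $\mathcal N$

The functional $\mathcal N_\lambda$ is translation invariant, monotone, subadditive and comparable to $N_\lambda$. It satisfies $\mathcal N_\lambda(Y)=\mathcal N_1(Y/\lambda)$, and it is additive on sets at distance greater than $2\lambda$.

Suppose disjoint parallelepipeds $\Pi_i$ cover $Y$. Discarding the points within $3\lambda$ of their boundaries gives
$$0\le\sum_i\mathcal N_\lambda(Y\cap\Pi_i)-\mathcal N_\lambda(Y)\ll\sum_iN_\lambda(\partial\Pi_i).\tag1$$

For finite $Y$, the quantity $\mathcal N_\lambda(Y)$ is nonincreasing in $\lambda$. For volumes this is Kneser's classical observation. Indeed, the Voronoi cells of $Y$, with ties broken by a fixed ordering, are star-shaped about their centres. So within each cell, the volume of $Y+\lambda K$ divided by $\lambda^d$ is nonincreasing.

It follows that for finite $Y$ and a $\rho$-bi-Lipschitz bijection $\psi$ of the normed space,
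$$\mathcal N_{\rho\lambda}(\psi Y)\le\rho^{2d}\mathcal N_\lambda(Y).\tag2$$
This is clear for covers. For volumes, use $\psi Y+\rho\lambda K\subset\psi(Y+\rho^2\lambda K)$.

### 2.2 Truncations

Put $y_0=\delta^{dt/(d+t)}$. Then $y_0\delta^{-d}=y_0^{-d/t}=\delta^{-s}$. Since $t<d/n$, we have $\delta/y_0\to0$ and $s>n$.

Write points as $(x,y)\in\mathbb R^n\times\mathbb R$. For $H\ge1$, covering a slab and counting points give, respectively,
$$\mathcal N_\delta(F\cap\{y\le y_0/H\})\ll\frac{\delta^{-s}}H+\delta^{-n},\qquad\mathcal N_\delta(F\cap\{y\ge Hy_0\})\ll\frac{\delta^{-s}}{H^{d/t}}.\tag3$$

The letter $\varpi$ denotes a prime. Let $\mathcal P_Z$ consist of those $(p,q)\in\mathbb Z^d$ for which no $\varpi\le Z$ divides both $q$ and some $p_i$. Define $X_Z$ like $F$, using only vectors in $\mathcal P_Z$. Thus $G\subset X_Z\subset X_1=F$.

At most $n\sum_{\varpi>Z}Q^d/\varpi^2\ll Q^d/Z$ points of $X_Z\setminus G$ have $q\le Q$. Hence
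$$0\le\mathcal N_\delta(X_Z)-\mathcal N_\delta(G)\ll\delta^{-s}\Big(\frac1H+\frac{H^{d/t}}Z\Big)+\delta^{-n}.\tag4$$

Fix $Z$ for now. Let $m=\prod_{\varpi\le Z}\varpi$, and let $\Gamma$ be the principal congruence subgroup of level $m$. The set $\mathcal P_Z$ is invariant under $\Gamma$ and under translation by $m\mathbb Z^d$.

### 2.3 The local density

For $g\in GL_d(\mathbb R)$, tile space by translates of $\Pi=g[0,jm)^d$, where $j\in\mathbb N$. By (1), every cube $C$ of side $R\ge j$ satisfies
$$R^{-d}\mathcal N_\lambda(g\mathcal P_Z\cap C)=\frac{\mathcal N_\lambda(g\mathcal P_Z\cap\Pi)}{|\Pi|}+O\Big(\frac1j+\frac jR\Big).$$
For fixed $\lambda$ and $Z$, the constant is locally uniform in $g$. Therefore
$$\kappa_\lambda(g)=\lim_{R\to\infty}R^{-d}\mathcal N_\lambda(g\mathcal P_Z\cap C)\tag5$$
exists, uniformly in the position of $C$ and locally uniformly in $g$.

This function is Borel, right $\Gamma$-invariant, $O(\lambda^{-d})$ and nonincreasing in $\lambda$. Also $\kappa_\lambda(g)=\lambda^{-d}\kappa_1(g/\lambda)$.

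Suppose $u$ and $u^{-1}$ have operator norm at most $\rho$, both for our norm and for the maximum norm. Then (2) gives
$$\rho^{-3d}\kappa_\rho(g)\le\kappa_1(ug)\le\rho^{3d}\kappa_{1/\rho}(g).\tag6$$
So $\kappa_1$ is continuous at $g$ whenever $\lambda\mapsto\kappa_\lambda(g)$ is continuous at $1$. By monotonicity, each ray $\{\lambda g:\lambda>0\}$ contains only countably many discontinuities of $\kappa_1$. Hence every $\kappa_\lambda$ is continuous almost everywhere, and $\kappa_\lambda\to\kappa_1$ almost everywhere as $\lambda\to1$.

### 2.4 The critical slab

For $z=(x,y)$ with $y=hy_0>0$, put
$$T=\delta^{-t/(d+t)},\qquad A(h)=\operatorname{diag}(h^{1/t}I_n,-th^{1+1/t}),\qquad g_z=A(h)a_Tu_x.$$
Let $v=\Phi^{-1}(z)$ and $\epsilon=\delta/y$. Direct substitution gives, for $\xi=(\xi',\xi_d)$,
$$\frac{\Phi(v+g_z^{-1}\xi)-z}\delta=\psi_\epsilon(\xi):=\Big(\frac{\xi'}{1-\epsilon\xi_d/t},\ \frac{(1-\epsilon\xi_d/t)^{-t}-1}\epsilon\Big).\tag7$$
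Thus, near $z$ and magnified by $\delta^{-1}$, the set $X_Z$ is the image under $\psi_\epsilon$ of a translate of $g_z\mathcal P_Z$.

As $\epsilon\to0$, both $\psi_\epsilon$ and its inverse tend to the identity in $C^1$ on compact sets. Using a cutoff, $\psi_\epsilon$ therefore agrees on any fixed cube with a bijection of $\mathbb R^d$ whose bi-Lipschitz constant tends to $1$.

Fix $H>1$, $1<\rho<2$ and $\eta>0$. Let $\Sigma=(0,1)^n\times(y_0/H,Hy_0)$. Choose a compact $\Omega\subset SL_d(\mathbb R)/\Gamma$ whose interior has measure greater than $1-\eta$. Take $R$ large, and then $\delta$ small.

Let $C\subset\Sigma$ be a cube of the $R\delta$-mesh. For any $z\in C$, the set $\psi_\epsilon^{-1}(\delta^{-1}(C-z))$ lies between cubes of sides $R-1$ and $R+1$. If $a_Tu_x\Gamma\in\Omega$, then (2), (5) and (7) give
$$\rho^{-2d}\kappa_\rho(g_z)-\eta\le R^{-d}\mathcal N_\delta(X_Z\cap C)\le\rho^{2d}\kappa_{1/\rho}(g_z)+\eta.\tag8$$
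For the other $z$, all three expressions are $O(1)$. By (A), those $z$ occupy a proportion $O(\eta)$ of $\Sigma$.

Integrate (8) over $z\in C$ and sum over $C$, using $\delta^{-d}dz=\delta^{-s}dx\,dh$. By (1),
$$\sum_C\mathcal N_\delta(X_Z\cap C)=\mathcal N_\delta(X_Z\cap\Sigma)+O(H\delta^{-s}/R)+o(\delta^{-s}).$$

The map $(h,g)\mapsto A(h)g$ is a diffeomorphism from $(0,\infty)\times SL_d(\mathbb R)$ onto the matrices of negative determinant. So $\kappa_\lambda(A(h)g)$ is bounded and almost everywhere continuous in $(h,g)$, and the weak convergence in (A) applies to its integral.

Let $\delta\to0$, then $R\to\infty$, then $\eta\to0$, then $\rho\to1$. We obtain
$$\delta^s\mathcal N_\delta(X_Z\cap\Sigma)\longrightarrow\int_{1/H}^H\int\kappa_1(A(h)g)\,dg\,dh.$$
By (3), we may let $H\to\infty$:
$$\lim_{\delta\to0}\delta^s\mathcal N_\delta(X_Z)=c_Z:=\int_0^\infty\int_{SL_d(\mathbb R)/\Gamma}\kappa_1(A(h)g)\,dg\,dh<\infty.\tag9$$
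The case $Z=1$ gives the limit for $F$. The $c_Z$ are nonincreasing, and (4) yields
$$\lim_{\delta\to0}\delta^s\mathcal N_\delta(G)=c_\infty:=\lim_{Z\to\infty}c_Z,\qquad c_Z-c_\infty\ll\frac1H+\frac{H^{d/t}}Z\quad(H\ge1).\tag{10}$$

### 2.5 Positivity and strict inequality

The set of $g$ for which all nonzero vectors of $g\mathbb Z^d$ have Euclidean length greater than $1/2$ has positive measure, independent of $Z$. For these $g$ and all $h\ge h_0(d,t,K)$, distinct points of $A(h)g\mathbb Z^d$ are at distance greater than $2$. Hence
$$\kappa_1(A(h)g)=\frac{\mathcal N_1(\{0\})\operatorname{dens}(\mathcal P_Z)}{th^{1+d/t}}.$$
Now $\operatorname{dens}(\mathcal P_Z)\ge\prod_\varpi(1-\min\{1/\varpi,n/\varpi^2\})>0$, so $c_\infty>0$.

Passing from $Z=1$ to $Z=2$ never increases the integrand in (9), and strictly decreases it on this set. Thus $c_\infty\le c_2<c_1$. ∎

## 3. Proof of Theorem 2

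Take $\delta=r$, so that $y_0=r^{dt/(d+t)}\ge r$.

**Upper bound.** If $R\le y_0$, use the trivial bound $O((R/r)^d)$. Suppose $R>y_0$. The part of $F\cap C$ below height $y_0$ needs $O((R/r)^ny_0/r)$ cubes.

Let $B$ be the projection of $C$ to $\mathbb R^n$. The remaining points come from lattice points in the convex set
$$\{(p,q):0\le q\le y_0^{-1/t},\ p\in qB\},$$
whose volume is $V=(R/r)^ny_0/(dr)$.

If these lattice points span $\mathbb R^d$, there are at most $d!\,V+d$ of them. This is Blichfeldt's inequality: triangulate their convex hull using all of them, including $0$, as vertices, and note that each simplex has volume at least $1/d!$.

Otherwise they lie in a hyperplane through $0$. Their images under $\Phi$ then lie in a vertical hyperplane, so $O((R/r)^n)$ cubes suffice. Both cases give the required bound.

**Lower bound.** We may assume $r$ is small. By Theorem 1 and (3), there is a fixed $H$ with
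$$N_r(G\cap\{y\le Hy_0\})\gg y_0r^{-d}.$$
This set is covered by $O(R^{-n}\max\{1,y_0/R\})$ cubes of side $R$. One of them satisfies $N_r(G\cap C)\gg R^nr^{-d}\min\{R,y_0\}$.

Finally, $\dim_A^\theta X$ is the growth exponent of $\sup_CN_r(X\cap C)$ with respect to $R/r$ when $R=r^\theta$. Substitution gives the formula. ∎

## 4. Proof of Theorem 3

Here $d=2$ and $t=1$. We need to take $Z$ to be a power of $1/\delta$, although $\mathcal P_Z$ then has an exponentially large period. The following sieve lemma allows this. It combines a Buchstab-type truncation with Rankin's trick.

**Lemma 5.** Let $S=\{w\in\mathbb Z^2:gw\in z+K\}$, where $g\in GL_2(\mathbb R)$ and $z\in\mathbb R^2$. There is a number $\pi(S,Z)$ with the following property. In every $J\times J$ square of lattice points with $J\ge Z^7$, the proportion of $v$ such that $(v+S)\cap\mathcal P_Z=\varnothing$ is
$$\pi(S,Z)+O(Z^{-1/25}).$$
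The implied constant depends only on $K$.

*Proof.* Assume $Z$ is large, and put $a=\lceil6\sqrt{\log Z}\rceil$. Call a subset of $\mathbb Z^2$ *thin* if it has at most $(\log Z)^4$ points and lies on at most $C_Ka$ lattice lines. Here $C_K$ is a sufficiently large constant.

*Thin sets.* Let $S$ be any thin set. Let $D$ range over the divisors of $m=\prod_{\varpi\le Z}\varpi$, and let $\omega(D)$ count prime factors. Let $E_D$ be the set of $v$ such that each prime factor of $D$ divides some vector of $v+S$. It is periodic modulo $D$, and its density $\nu(D)$ is multiplicative. Moreover
$$\nu(\varpi)\le\Big(\frac{C_Ka}\varpi\Big)^{9/10}\Big(\frac{(\log Z)^4}{\varpi^2}\Big)^{1/10}\ll\frac{(\log Z)^{17/20}}{\varpi^{11/10}}.$$
So the function $\mathcal R_S=\sum_{Z<D\le Z^2}2^{\omega(D)}1_{E_D}$ has mean at most
$$Z^{-1/20}\prod_{\varpi\le Z}\big(1+2\varpi^{1/20}\nu(\varpi)\big)\ll Z^{-1/25}.$$
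Its average over a $J\times J$ square differs from its mean by $O(\sum_{D\le Z^2}D^2/J)=O(1/Z)$.

For $e\mid m$, let $f_e(v)$ be the indicator that every vector of $v+S$ is divisible by some prime factor of $e$. Put $\Delta_D=\sum_{e\mid D}\mu(D/e)f_e$, so that $f_m=\sum_{D\mid m}\Delta_D$.

For $D>Z$, multiply its prime factors in decreasing order, and let $D_1\in(Z,Z^2]$ be the first partial product exceeding $Z$. Let $m_1$ be the product of all primes smaller than every prime factor of $D_1$. The terms with a given $D_1$ sum to
$$\sum_{D_2\mid m_1}\Delta_{D_1D_2}=\sum_{e\mid D_1}\mu(D_1/e)f_{em_1}.$$
This is bounded by $2^{\omega(D_1)}$ and vanishes outside $E_{D_1}$. Hence
$$\Big|f_m-\sum_{D\le Z}\Delta_D\Big|\le\mathcal R_S.$$
Each $\Delta_D$ has period $D$ and is bounded by $D$. So the average of the truncated sum over the square is within $O(1/Z)$ of its mean. This proves the lemma for thin sets.

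*Other sets.* Suppose the set $S$ in the statement is not thin. We find a thin $S'\subset S$ such that no translate of $S'$ is contained in a union of at most $\log_2Z$ sets $\varpi\mathbb Z^2$. Choose a basis $e_1,e_2$ of $\mathbb Z^2$ such that $ge_1,ge_2$ is Gauss reduced, with $|ge_1|\le|ge_2|$.

If $a|ge_2|$ is smaller than a suitable constant, then $S$ contains a block $S'=\{w+ie_1+je_2:0\le i,j<a\}$. A prime $\varpi$ divides at most $(a/\varpi+1)^2\le2a^2/\varpi^2+2$ vectors of any translate of $S'$. This block works, because $\sum_\varpi\varpi^{-2}<0.455$ and $0.91a^2+2\log_2Z<a^2$.

Otherwise, the lines of $g\mathbb Z^2$ parallel to $ge_1$ have spacing at least $\frac{\sqrt3}2|ge_2|\gg1/a$. So $S$ lies on at most $C_Ka$ lines. Since $S$ is not thin, one line contains $\lceil(\log Z)^3\rceil$ points of $S$, which by convexity may be taken consecutive. By (C), these form a suitable $S'$.

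In either case, if $v+S$ misses $\mathcal P_Z$, then more than $\log_2Z$ primes $\varpi\le Z$ divide vectors of $v+S'$. Their product has a divisor in $(Z,Z^2]$, so $\mathcal R_{S'}(v)\ge1$. The lemma follows with $\pi(S,Z)=0$. ∎

*Proof of Theorem 3.* Use the volume functional in Section 2, with
$$Z=\delta^{-1/100},\qquad R=Z^{10},\qquad H=Z^{1/50},\qquad T=\delta^{-1/3}.$$
Since $d=2$, the set $\mathcal P_Z$ is invariant under all of $GL_2(\mathbb Z)$. The number $\kappa_1(g)\in[0,1]$ is the density of $g\mathcal P_Z+K$. For $\rho\ge1$ we have $\kappa_{1/\rho}\le\rho^2\kappa_1$ and $\kappa_\rho\ge\rho^{-2}\kappa_1$. Thus (6) gives, uniformly in $Z$,
$$|\kappa_1(ug)-\kappa_1(g)|\ll\|u-I\|.\tag{11}$$

Suppose $g\mathbb Z^2$ has a basis of vectors of length at most $Z$, and let $\frac12\le\lambda\le2$. We claim that the proportion of any square of side at least $R$ lying in $g\mathcal P_Z+\lambda K$ equals the density of this set, up to $O(Z^{-1/25})$.

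To see this, take the basis to be the columns of $g$. For $v\in\mathbb Z^2$ and $\xi\in[0,1)^2$, the point $g(v+\xi)$ is covered exactly when $v+S_\xi$ meets $\mathcal P_Z$, where $S_\xi=\mathbb Z^2\cap(\xi+\lambda g^{-1}K)$. Apply Lemma 5 and integrate over $\xi$. All translates of $g[0,\lceil Z^7\rceil)^2$ by vectors of $g\mathbb Z^2$ then have the same covered proportion, up to $O(Z^{-1/25})$. Tiling the square by them leaves a proportion $O(Z^8/R)$. The claim follows.

If $a_Tu_x\mathbb Z^2$ has a nonzero vector shorter than $Z^{-1/2}$, then $\operatorname{dist}(qx,\mathbb Z)<Z^{-1/2}/T$ for some $1\le q\le TZ^{-1/2}$. Such $x\in[0,1]$ have measure at most $2/Z$. For all other $x$, and for $1/H\le h\le H$, the lattice $g_z\mathbb Z^2$ has a reduced basis of length $O(H^2Z^{1/2})$. So the claim applies to $g_z$.

Take such a point $z\in\Sigma$ with $2R\delta<x<1-2R\delta$. On $|\xi|\ll R$, the map (7) and its inverse move points by $O(R^2H\delta^{1/3})=o(1/Z)$. Apply the claim with $\lambda=1\pm1/Z$. By the monotonicity in Section 2.1, the two densities are $\kappa_1(g_z)+O(1/Z)$. Hence $X_Z+\delta K$ occupies a proportion
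$$\kappa_1(g_z)+O(Z^{-1/25})$$
of the square of side $R\delta$ centred at $z$.

The integral of this proportion over all $z\in\Sigma$ is $|(X_Z+\delta K)\cap\Sigma|+O(R\delta)$. By (11), we can apply (B) to $g\mapsto\kappa_1(A(h)g)$ with $\Lambda\ll H$. The other heights are controlled by (3) and by $\kappa_1(A(h)g)\ll\min\{1,h^{-3}\}$. Therefore
$$\delta^{-2/3}|X_Z+\delta K|=c_Z+O\big(H^{-1}+HZ^{-1/25}+H^2T^{-1/27}+R\delta^{1/3}\big)=c_Z+O(H^{-1}).$$
By (4) and (10), replacing $X_Z$ by $G$ and $c_Z$ by $c_\infty$ costs another $O(H^{-1})$. Since $H^{-1}=\delta^{1/5000}$, the proof is complete. ∎

## 5. Proof of Theorem 4

The notation in this section is independent of Sections 2–4.

Let $\widetilde F=\{(p/q,1/q):p\in\mathbb Z,\ q\in\mathbb N\}\cup(\mathbb R\times\{0\})$. Let $V(y)$ be the length per period of the slice of $\widetilde F+[-\delta/2,\delta/2]^2$ at height $y$. Then $V(y)=1$ for $|y|\le\delta/2$.

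Over $\delta/2<x<1-\delta/2$, the neighbourhoods of $\widetilde F$ and $F_{1,2}$ agree. A point of $\widetilde F$ within $\delta$ of a line $x\in\mathbb Z$ either lies on that line or has height at most $\delta$. So the strips at the two ends contribute area $O(\delta^{3/2})$, and
$$\delta^2\,\overline N_\delta(F_{1,2})=\frac\delta2+\int_0^\infty V(y)\,dy+O(\delta^{3/2}).\tag{12}$$

For $y>\delta/2$, the denominators contributing to $V(y)$ are the integers in
$$I=[Q-\ell/2,\,Q+\ell/2],\qquad Q=\frac y{y^2-\delta^2/4},\quad\ell=\frac\delta{y^2-\delta^2/4}.\tag{13}$$
Hence $V(y)$ is the sum of $\min\{\delta,\text{length}\}$ over the gaps, modulo $1$, of the set $\{p/q:q\in I\}$.

### 5.1 An exact description of the gaps

The following lemma is an analogue of the lattice proof of the three gap theorem [6].

**Lemma 6.** The gaps modulo $1$ correspond bijectively to the integer quadruples $(b,c,m,n)$ with $b,c\ge1$ coprime, $m,n\ge0$, and, writing $k=nb+mc$,
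$$k+b,\ k+c\in I,\qquad k,\ k+b+c\notin I.\tag{14}$$
The gap has length
$$g=\frac{m+n+1}{(k+b)(k+c)}.$$
It lies in an interval of length $1/(bc)$ determined modulo $1$ by $(b,c)$.

*Proof.* Call $q$ the height of the vector $(p,q)$.

Given a quadruple, choose $w_1=(a_1,b)$ and $w_2=(a_2,c)$ with $a_2b-a_1c=1$. This choice is unique up to an integer translation of $[a_1/b,a_2/c]$. Put
$$v=(n+1)w_1+mw_2,\qquad v'=nw_1+(m+1)w_2.$$
A lattice point $\alpha v+\beta v'$ with $\alpha,\beta\ge0$ has coordinates $((\alpha+\beta)n+\alpha,\ (\alpha+\beta)m+\beta)$ in the basis $w_1,w_2$. If $\alpha+\beta<1$, its height is therefore at most $k$. If $\alpha+\beta\ge1$ and $\alpha,\beta>0$, its height is at least $k+b+c$. So $v$ and $v'$ represent the ends of a gap, and each has the least possible height in $I$. This gap has the stated length and lies in $[a_1/b,a_2/c]$.

Conversely, represent the left and right ends of a gap by $v$ and $v'$, each of least height in $I$. The segment between them has no interior lattice point, so $v'-v$ is primitive. Let $D=|\det(v,v')|$.

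Every lattice point is $(nv+mv')/D$ with integers $n,m$. By primitivity, those with $n+m=D-1$ form one coset of $\mathbb Z(v'-v)$. Exactly one of them, say $u$, has $n,m\ge0$. Put $w_1=v-u$ and $w_2=v'-u$. Then $u=nw_1+mw_2$ and $|\det(w_1,w_2)|=1$.

The height $k$ of $u$ is less than $\max I$. It is not in $I$, by the gap property and the minimality of $v,v'$. So $k<\min I$, and the heights $b,c$ of $w_1,w_2$ are positive. Finally, $v+v'-u$ lies strictly inside the cone spanned by $v,v'$, so its height $k+b+c$ is not in $I$. The uniqueness of $u$ shows that the two constructions are inverse. ∎

Put $M=m+\frac12$, $N=n+\frac12$, $P=Nb+Mc$, and
$$\tau_{b,c}(\ell)=\max\big\{0,\ \min\{\ell-|b-c|,\ b+c-\ell\}\big\}.$$
For $b\ge c$, this is a tent function of height $c$ supported on $|\ell-b|\le c$. Unless an endpoint of $I$ is an integer, (14) is equivalent to $2|Q-P|<\tau_{b,c}(\ell)$. Thus, for almost every $y>\delta/2$,
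$$V(y)=\sum_{\gcd(b,c)=1}\ \sum_{M,N}1_{\{2|Q-P|<\tau_{b,c}(\ell)\}}\min\{\delta,g\},\qquad g=\frac{M+N}{P^2-(b-c)^2/4}.\tag{15}$$

### 5.2 Replacing the inner sum by an integral

Define
$$U(\ell,\eta)=\sum_{\gcd(b,c)=1}\frac{\tau_{b,c}(\ell)}{bc}\int_0^1\min\Big\{\eta,\ \frac\xi b+\frac{1-\xi}c\Big\}\,d\xi.$$
The series converges locally uniformly. For $\ell\le1$ it equals $\ell\min\{\eta,1\}$. We also have
$$U(\ell,\infty)=\sum_{\gcd(b,c)=1}\tau_{b,c}(\ell)\frac{b+c}{2b^2c^2}=1\qquad(\ell\ge1).\tag{16}$$

To prove (16), differentiate at a non-integer $\ell>1$. The terms with $\tau'=-1$ have total weight $\sum1/(bc^2)$, taken over coprime $b,c<\ell<b+c$. The terms with $\tau'=1$ come in pairs $(c+e,c)$ and $(c,c+e)$ with $e<\ell<c+e$. Such a pair has weight $e^{-1}(c^{-2}-(c+e)^{-2})$. Summing over $c$ in each reduced residue class modulo $e$ telescopes to the same total weight. So the derivative vanishes.

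**Lemma 7.** Fix a smooth $\chi$ supported in $[\frac12,2]$. For $\delta^{4/5}\le Y\le\delta^{2/5}$,
$$\int\chi(y/Y)\big(V(y)-U(\delta/y^2,\delta/y)\big)\,dy\ll\Big(\frac{\delta^2}Y+\delta Y\Big)\log\frac1\delta.$$

*Proof.* Put $\epsilon=\delta/Y$, $\ell_*=\delta/Y^2$ and $w(Q)=Q^{-2}\chi(1/(QY))$. Note that $Y\ell_*=\epsilon$, $Y^2\epsilon=\delta Y$ and $w^{(j)}\ll Y^{2+j}$.

By (13), $\ell=\ell(Q)=2\delta^{-1}(\sqrt{1+\delta^2Q^2}-1)$. For $Q\asymp1/Y$ we therefore have
$$\ell(Q)=\delta Q^2(1+O(\epsilon^2)),\qquad\ell'\asymp\epsilon,\qquad\ell''\ll\delta.$$
Likewise, $y$ and $|dy/dQ|$ equal $Q^{-1}$ and $Q^{-2}$ up to factors $1+O(\epsilon^2)$. Since $0\le V\le1$, replacing $\int\chi(y/Y)V\,dy$ by $\int wV\,dQ$ costs $O(\delta^2/Y)$.

It remains to compare $\int wV\,dQ$ with $\int w(Q)U(\delta Q^2,\delta Q)\,dQ$. We use (15) and treat each pair $(b,c)$ separately. By symmetry, assume $b\ge c$. Only pairs with $b-c\ll\ell_*\ll b$ contribute. For these, $\tau_*=\min\{c,\ell_*\}$ satisfies
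$$\tau_*/c\ll\ell_*/b.\tag{17}$$

Let $\theta(Q)=\tau_{b,c}(\ell(Q))$ and $W=w\theta$. On $Q\asymp1/Y$, the function $\theta$ is unimodal, is $O(\tau_*)$, and is supported on an interval of length $O(\tau_*/\epsilon)$. It has at most three corners. Away from them, $\theta'\ll\epsilon$ and $\theta''\ll\delta$.

Only $P\in[1/(3Y),3/Y]$ can contribute. So there are $O(1/(Yb))$ values of $N$ and, for each, $O(1/\epsilon)$ values of $M$. Also $g\ll Y/c$. Suppose first that $b\le6/Y$.

*Step 1: the integral over $Q$.* If $\theta(P)=0$, the set $\{Q:2|Q-P|<\theta(Q)\}$ is empty. Otherwise it is an interval $(P-r_-,P+r_+)$ with
$$2r_\pm=\theta(P\pm r_\pm)=\theta(P)(1+O(\epsilon)).$$
In particular $r_+-r_-\ll\epsilon\tau_*$. If the interval contains no corner, Taylor's formula gives $r_++r_-=\theta(P)+O(\epsilon^2\tau_*)$, and then
$$\int_{P-r_-}^{P+r_+}w=W(P)+O(Y^2\epsilon^2c).$$
If it contains a corner, the error is $O(Y^2\epsilon c)$. This happens for only $O(1)$ values of $M$ for each $N$.

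Furthermore $g=\gamma\,(1+O(\epsilon^2))$, where
$$\gamma(P,N)=\frac{M+N}{P^2}=\frac{P-N(b-c)}{cP^2}.$$
The contribution of $(b,c)$ is therefore $\sum_{M,N}W(P)\min\{\delta,\gamma\}$, with error
$$\ll\frac1{Yb}\cdot\frac Yc\cdot\big(\epsilon^{-1}Y^2\epsilon^2c+Y^2\epsilon c\big)\ll\frac{\delta Y}b.$$

*Step 2: the sum over $M$.* Let $\sigma(X)=\lfloor X+\frac12\rfloor-X$, which is periodic with mean zero. For continuous, piecewise smooth $f$, two integrations by parts give
$$\sum_{\substack{0<j\le X\\ j\in\frac12+\mathbb Z}}f(j)=\int_0^Xf+\sigma(X)f(X)+O(\sup|f'|+\operatorname{Var}f').\tag{18}$$

We have $W\ll Y\epsilon$ and $\sup|W'|+\operatorname{Var}W'\ll Y^2\epsilon$. For $P\ge Nb$ and $P\asymp 1/Y$, we also have $\partial_P^j\gamma\ll Y^{1+j}/c$, and $\gamma=\delta$ has at most two roots $P$.

Since $dP/dM=c$, the $M$-derivative of $W(P)\min\{\delta,\gamma\}$ has supremum and variation $O(Y^3\epsilon)$. Apply (18) with $X$ large and sum over $N$. With error $O(\delta Y/b)$, the contribution becomes
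$$\frac1c\int W(P)\sum_{N\le P/b}\min\{\delta,\gamma(P,N)\}\,dP.$$

*Step 3: the sum over $N$.* The function $\gamma$ is linear in $N$, with slope $O(bY^2/c)$. Apply (18) with $X=P/b$. By (17), the $O$-term contributes
$$\ll\frac1c\cdot\frac{Y^2\tau_*^2}\epsilon\cdot\frac{bY^2}c\ll\frac{\delta Y}b.$$
Since $\sigma(P/b)$ has an antiderivative of size $O(b)$, the boundary term contributes
$$\frac1c\int W(P)\min\Big\{\delta,\frac1{bP}\Big\}\sigma(P/b)\,dP\ll\frac bc\cdot Y^2\tau_*\cdot\frac Yb\ll\frac{\delta Y}b.$$
After the substitution $N=\xi P/b$, the main term is
$$\int w(P)\frac{\theta(P)}{bc}\int_0^1\min\Big\{\delta P,\ \frac\xi b+\frac{1-\xi}c\Big\}\,d\xi\,dP.$$
Finally, replace $\theta(P)$ by $\tau_{b,c}(\delta P^2)$. They differ by $O(\epsilon^2\ell_*)$ on a set of length $O(c/\epsilon)$, so this costs $O(\delta Y\ell_*/(bc))$. The result is the $(b,c)$ term of $\int w(Q)U(\delta Q^2,\delta Q)\,dQ$.

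*Step 4: the sum over $(b,c)$.* For each $b$ there are $O(1+\ell_*)$ values of $c$. Also, $c\le\ell_*$ forces $b\asymp\ell_*$. The total error from $b\le6/Y$ is therefore
$$\ll\sum_{b,c}\frac{\delta Y}b\Big(1+\frac{\ell_*}c\Big)\ll\delta Y(1+\ell_*)\log\frac1\delta.$$
Pairs with $b>6/Y$ contribute nothing to $\int wV$, since $P\ge b/2$. They have $c\asymp b$, so their contribution to $\int wU$ is
$$\ll Y(1+\ell_*)\ell_*\sum_{b>6/Y}b^{-3}\ll\delta Y(1+\ell_*).$$
Since $\delta Y\ell_*=\delta^2/Y$, the lemma follows. ∎

We now treat the remaining heights. On $y\gg\delta^{2/5}$, both $V$ and $U(\delta/y^2,\delta/y)$ have integral $O(\delta^{6/5})$. For $V$ this follows by counting points, and for $U$ from $U=\delta^2/y^3$.

Suppose $\delta/2<y\ll\delta^{4/5}$, so that $\ell\ge\delta/y^2$ is much larger than $y/\delta$. In Lemma 6, with $b\ge c$, we have $g\le1/(c(k+b))\le2y/c$. A gap longer than $\delta$ therefore has $c<2y/\delta$ and $|b-\ell|\le c$. By the last assertion of that lemma,
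$$1-V(y)\le2\sum_{c<2y/\delta}\ \sum_{|b-\ell|\le c}\frac1{bc}\ll\frac{y^3}{\delta^2}.$$
By (16), the same sum with $\ell=\delta/y^2$ bounds $1-U(\delta/y^2,\delta/y)$ for all $0<y\ll\delta^{4/5}$. These heights thus also contribute an error $O(\delta^{6/5})$.

Sum Lemma 7 over a smooth dyadic partition of unity and use (12). With $L=\delta^{-1/3}$, we obtain
$$\overline N_\delta(F_{1,2})=L^2S(L)+\frac1{2\delta}+O\Big(\delta^{-4/5}\log\frac1\delta\Big),\qquad S(L)=L^2\int_0^\infty U\Big(\frac L{h^2},\frac1{Lh}\Big)dh.\tag{19}$$

### 5.3 The Mellin transform

The function $S$ is continuous. For $2<\Re z<5/2$, put $\alpha=(z-1)/3$ and $\beta=(5-2z)/3$. The substitution $\ell=L/h^2$, $\eta=1/(Lh)$ gives
$$\widehat S(z):=\int_0^\infty S(L)L^{-z-1}dL=\frac13\iint U(\ell,\eta)\,\ell^{-\alpha-1}\eta^{-\beta-1}\,d\ell\,d\eta.$$
We use the elementary integrals
$$\int_0^\infty\frac{\min\{\eta,x\}}{\eta^{\beta+1}}d\eta=\frac{x^{1-\beta}}{\beta(1-\beta)},\qquad\int_0^\infty\frac{\tau_{b,c}(\ell)}{\ell^{\alpha+1}}d\ell=\frac{2b^{1-\alpha}-(b+c)^{1-\alpha}-(b-c)^{1-\alpha}}{\alpha(1-\alpha)},$$
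where $b\ge c$. They show that the pair $(b,c)$ contributes $b^{-z}f_z(c/b)/D(z)$, where
$$D(z)=3\alpha(1-\alpha)\beta(1-\beta)(2-\beta),\qquad f_z=AB,$$
$$A(u)=2-(1+u)^{1-\alpha}-(1-u)^{1-\alpha},\qquad B(u)=\frac{u^{\beta-2}-1}{1-u}.$$
The function $f_z$ extends continuously to $[0,1]$, with $f_z(0)=0$. Tonelli's theorem for real $z$ justifies the interchanges.

By homogeneity, removing the coprimality condition multiplies the sum by $\zeta(z)$. The trapezoidal rule in $c$ then gives
$$\widehat S(z)=\frac2{D(z)\zeta(z)}\Big(\zeta(z-1)\int_0^1f_z+\sum_{b\ge1}\frac{R_b(z)}{b^z}\Big),\qquad R_b(z)=\int_0^1\big(\{bu\}-\tfrac12\big)f_z'(u)\,du.\tag{20}$$

We continue this to the strip $\frac12\le\Re z\le\frac94$, where $\Re\alpha\le\frac5{12}$ and $\frac16\le\Re\beta\le\frac43$. Let $\Lambda=2+|z|$.

For $u\le\frac12$ and $j=0,1,2$, the identities $A(0)=A'(0)=0$ and direct differentiation give
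$$A^{(j)}\ll(\Lambda/u)^j\min\{1,\Lambda u\}^2,\qquad B^{(j)}\ll(\Lambda/u)^ju^{\Re\beta-2}.$$
For $u\ge\frac12$ we have $A\ll1$ and $B^{(j)}\ll\Lambda^{j+1}$, and also $A^{(j)}\ll\Lambda^j(1-u)^{7/12-j}$ for $j=1,2$.

These bounds give $\int_0^1|f_z|\ll\Lambda^2$. Put $\rho=\min\{\Re\beta-\frac1{12},\frac7{12}\}\in[\frac1{12},\frac7{12}]$. Since $\min\{1,\Lambda u\}^2\le(\Lambda u)^{23/12}$, they also give
$$f_z^{(j)}(u)\ll\Lambda^{47/12}\min\{u,1-u\}^{\rho-j}\qquad(j=1,2).$$
Estimate $R_b$ directly within $1/b$ of the endpoints, and integrate by parts on the rest. This yields $R_b(z)\ll\Lambda^{47/12}b^{-\rho}$. Since $\Re z+\rho\ge13/12$, the series in (20) is holomorphic in the strip.

There we also have $\zeta(z-1)\ll\Lambda^{1+\varepsilon}$ and $|D(z)|\asymp\Lambda^5$ when $|\Im z|\ge1$. Hence
$$\widehat S(z)\ll\frac{|z|^{-13/12}}{|\zeta(z)|}\qquad(|\Im z|\ge1).\tag{21}$$

The only zero of $D$ in the strip is a double zero at $z=1$. It produces no pole, because $f_1\equiv0$ and $1/\zeta$ vanishes at $1$. So the only possible poles of $\widehat S$ are $z=2$ and the zeros of $\zeta$.

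At $z=2$ we have $\alpha=\beta=\frac13$ and $D(2)=\frac{20}{81}$. The residue is therefore
$$\frac{81}{10\,\zeta(2)}\int_0^1f_2=C_0.$$

Apply Mellin inversion on $\Re z=9/4$ and move the contour to $\Re z=\Theta+\varepsilon$. On and to the right of this line, $1/\zeta(z)\ll|z|^{\varepsilon'}$ for every $\varepsilon'>0$. This is Littlewood's bound [9, §14.2], whose proof applies to any zero-free half-plane. By (21),
$$S(L)=C_0L^2+O(L^{\Theta+\varepsilon}).$$

Alternatively, move the contour to $\Re z=1$. Then push the part with $|\Im z|\le\exp\sqrt{\log L}$ to $\Re z=1-c/\sqrt{\log L}$. For small $c$ this stays in the classical zero-free region, where $1/\zeta(z)\ll\log(2+|z|)$ [9, §3.11]. By (21),
$$S(L)=C_0L^2+O\big(L\exp(-c'\sqrt{\log L})\big).$$

Insert these two estimates in (19). Since $(2+\Theta)/3\ge5/6>4/5$, the error in (19) is absorbed in both cases. This proves Theorem 4. ∎
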